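\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\genby}[1]{\langle#1\rangle}
\newcommand{\ogr}{\otimes^{\mathrm{gr}}}

\begin{document}
\title[Reflection cosets without the classification]
{Regular elements of reflection cosets without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

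Let $V$ be a vector space of dimension $r\ge1$ over an algebraically
closed field $K$ of characteristic zero, let $G\subset\GL(V)$ be a finite
reflection group, and let $\gamma\in\GL(V)$ normalise $G$. Following
Springer \cite{Sp}, an element of the coset $G\gamma$ is called regular if
one of its eigenvectors avoids all the reflecting hyperplanes. Bonnaf\'e,
Lehrer and Michel \cite[Theorem 7.1]{BLM} proved that $G\gamma$ always
contains a regular element after multiplication by a suitable element
centralising $\genby{G,\gamma}$. For irreducible $G$ no such correction is
needed, as was found independently by Malle \cite[Theorem 3.4]{Ma}.

Both proofs involve case by case checking. The one in \cite{BLM} combines
a regularity criterion in terms of degrees and codegrees, the reflection
subquotients of \cite{LS}, an empirical characterisation of well-generated
groups, and the list of irreducible cosets in \cite{BMM}. We know of no
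earlier proof which avoids the classification.

The main purpose of this note is to prove the theorem using only linear
algebra and Schur's lemma. We show that for irreducible $G$,
$$\sum_{h\in G\gamma}\det(h)\Tr(h^{-r})=(-1)^{r-1}|G|.$$
On the other hand, an eigenspace with no regular vector is fixed pointwise
by some reflection, and this makes its contribution to the sum cancel.
Since the total is not zero, a regular eigenvector exists. The argument
occupies \S\S\ref{identity}--\ref{existence}. It does not use even
Chevalley's theorem. Sums weighted by the determinant were used to detect
regularity by Lehrer and Michel \cite{LM}. What is added here is the
identity above, which forces one of these sums to be non-zero.

The other central result of \cite{BLM} compares the covariants of $G$ with
those of a parabolic subgroup \cite[Theorem 4.3]{BLM}. It shows that the
two groups have the same twisted constants, and it extends a theorem of
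Springer and Stembridge \cite{Sp,Ste} on the coinvariant algebra
\cite[Corollary 4.4, Theorem 4.6]{BLM}. Its proof there rests on Gutkin's
determinant formula for an arbitrary $G$-module. In \S\ref{parabolic},
which is independent of \S\S\ref{identity}--\ref{existence}, we obtain
these statements in full by decomposing one fibre of $V\to V/G$ into its
local pieces. For this we need only Chevalley's theorem and the formula
for the Jacobian of the basic invariants.

\section{Background and Notation}\label{notation}

A reflection is an element $s\ne1$ of finite order in $\GL(V)$ which fixes
a hyperplane pointwise. The group $G$ is finite and generated by
reflections, $\CN$ is its normaliser in $\GL(V)$, and $\gamma$ is an
arbitrary element of $\CN$. We write $S=\bigoplus_kS^kV^*$ for the algebra
of polynomial functions on $V$, with the action $(gf)(v)=f(g^{-1}v)$.
Unless another space is indicated, $\det$ and $\Tr$ refer to $V$.

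A \emph{root form} is a linear form $L$ whose kernel is the fixed
hyperplane of some reflection $s\in G$. The root forms are permuted by
$G$, and for such a pair $(s,L)$ we have
\begin{equation}\label{reflection}
sL=\omega L\ \text{ with }\omega\ne1,\qquad\text{and}\qquad
sx-x\in KL\ \text{ for all }x\in V^*.
\end{equation}
A non-zero vector is \emph{regular} if no root form vanishes on it. Let
$V(h,\zeta)$ denote the $\zeta$-eigenspace of $h$. If $V(h,\zeta)$
contains a regular vector for some $h\in G\gamma$, then $h$ is a
\emph{regular element} and $\zeta$ is \emph{regular for $G\gamma$}.

\begin{remark}\label{decomposition}
Write $V=V^G\oplus V_1\oplus\dots\oplus V_c$, with the $V_i$ irreducible
and non-trivial. A reflection $s$ acts non-trivially on exactly one
summand, because $s-1$ has rank one. Hence $G=G_1\times\dots\times G_c$,
where $G_i$ is generated by the reflections which move $V_i$. In
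particular the $G$-modules $V_i$ are pairwise non-isomorphic, so $\gamma$
permutes them; it also stabilises $V^G$. A non-zero vector is regular
exactly when its component in each $V_i$ is regular for $G_i$.
\end{remark}

\section{A Twisted Trace Identity}\label{identity}

Throughout this section $G$ acts irreducibly on $V$.

\begin{theorem}\label{trace}
For every $\gamma\in\CN$ we have
$$\sum_{h\in G\gamma}\det(h)\Tr(h^{-r})=(-1)^{r-1}|G|.$$
\end{theorem}

The proof depends on one lemma.

\begin{lemma}\label{vanishing}
If $2\le k\le r$, then $\Hom_G(\Lambda^kV^*,S^kV^*)=0$.
\end{lemma}

\begin{proof}
Let $\varphi:\Lambda^kV^*\to S^kV^*$ be $G$-equivariant. We first note that
\begin{equation}\label{divides}
\text{every root form $L$ divides }
f=\varphi(L\wedge x_2\wedge\dots\wedge x_k),\quad\text{for all }x_i\in V^*.
\end{equation}
Indeed, if $s$ is a reflection with root form $L$, then $sf=\omega f$ by
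(\ref{reflection}). Since $sf$ and $f$ agree on $\ker L$ and $\omega\ne1$,
the polynomial $f$ vanishes there.

As $r\ge2$, we have $G\ne1$, so the root forms span $V^*$ by
irreducibility. It is therefore enough to show that $\varphi$ vanishes on
$V^*\wedge L_2\wedge\dots\wedge L_k$ whenever $L_2,\dots,L_k$ are linearly
independent root forms. By (\ref{divides}) there is a linear map
$u:V^*\to V^*$ such that
$$\varphi(x\wedge L_2\wedge\dots\wedge L_k)=u(x)\,L_2\cdots L_k.$$
Moreover $u(L)\in KL$ for every root form $L$: if $L$ is proportional to
some $L_i$ then $u(L)=0$, and otherwise $L$ divides $u(L)$ by
(\ref{divides}).

Let $L'$ be a root form with $u(L')=0$, and let $s\in G$ be a reflection
with root form $L$. Writing $sL'=L'+aL$, we see that $u(sL')=a\,u(L)$ is a
multiple both of $sL'$ and of $L$. If it were non-zero, then $sL'$, and
hence $L'$, would be proportional to $L$. This would give $u(L)=0$, a
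contradiction. Thus the set of root forms killed by $u$ is $G$-stable. It
contains $L_2$, so it spans $V^*$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
For $h\in\GL(V)$ put $F(t)=\det(1-th^{-1})^{-1}$. Then
$$F=\sum_{k\ge0}\Tr(h,S^kV^*)t^k,\qquad
F^{-1}=\sum_{j\ge0}(-1)^j\Tr(h,\Lambda^jV^*)t^j,$$
and $tF'\cdot F^{-1}=\sum_{n\ge1}\Tr(h^{-n})t^n$. Take the coefficient of
$t^r$ in the last equation and multiply it by $\det(h)$. Since
$\det(h)\Tr(h,\Lambda^{r-k}V^*)=\Tr(h,\Lambda^kV)$, the result is
$$\det(h)\Tr(h^{-r})=\sum_{k=1}^r(-1)^{r-k}\,k\,
\Tr\bigl(h,\Hom(\Lambda^kV^*,S^kV^*)\bigr).$$
Averaging over $h\in G\gamma$ replaces the trace on the right by the trace
of $\gamma$ on $\Hom_G(\Lambda^kV^*,S^kV^*)$. For $k\ge2$ this space is
zero by Lemma \ref{vanishing}. For $k=1$ it is spanned by $\Id_{V^*}$,
which is fixed by $\gamma$. The average is therefore $(-1)^{r-1}$.
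\end{proof}

\begin{example}
Let $G$ be of type $B_2$ and let $\gamma$ be the diagram automorphism. The
coset consists of four reflections, each contributing $-2$, and four
rotations of order $8$, each contributing $0$. The total is $-8=-|G|$.
\end{example}

\begin{remark}
Lemma \ref{vanishing} can also be read off from the description of
$(S\otimes\Lambda V)^G$ as an exterior algebra, due to Orlik and Solomon
\cite{OS}. The divisibility (\ref{divides}) is the familiar first step in
results of that kind (cf.\ \cite{So}).
\end{remark}

\section{Existence of regular elements in cosets}\label{existence}

We return to an arbitrary reflection group $G$. The following statement
comprises Theorem 7.1 and Corollaries 7.2 and 7.3 of \cite{BLM}.

\begin{theorem}\label{exists}
For every $\gamma\in\CN$ there is a semisimple $z\in\GL(V)$, centralising
$\genby{G,\gamma}$, such that some element of $zG\gamma$ fixes a regular
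vector. If $\genby{G,\gamma}$ acts irreducibly on $V$, in particular if
$G$ does, then $G\gamma$ itself contains a regular element.
\end{theorem}

We begin with the cancellation mentioned in the Introduction.

\begin{lemma}\label{cancel}
If $\zeta\in K^\times$ is not regular for $G\gamma$, then
$$\sum_{h\in G\gamma}\det(h)\dim V(h,\zeta)=0.$$
\end{lemma}

\begin{proof}
For a subspace $E$ of $V$, let $c(E)$ be the sum of $\det(h)$ over those
$h\in G\gamma$ with $V(h,\zeta)=E$. It suffices to show that $c(E)=0$ for
all $E\ne0$. Suppose not, and choose $E\ne0$ maximal with $c(E)\ne0$. Put
$X=\{h\in G\gamma\mid V(h,\zeta)\supseteq E\}$. By maximality,
$c(E)=\sum_{h\in X}\det(h)$.

Now $E$ is the $\zeta$-eigenspace of an element of $G\gamma$, so it
contains no regular vector. As $K$ is infinite, $E$ lies in the hyperplane
of a single reflection $s\in G$. Then $sX=X$, whence $c(E)=\det(s)c(E)$.
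This is impossible, since $\det(s)\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
Suppose first that $G$ is irreducible. Each $h\in G\gamma$ has a positive
power which centralises $G$ and is therefore scalar, so $h$ is
diagonalisable. Theorem \ref{trace} may thus be written
$$\sum_{\zeta\in K^\times}\zeta^{-r}
\sum_{h\in G\gamma}\det(h)\dim V(h,\zeta)=(-1)^{r-1}|G|\ne0.$$
By Lemma \ref{cancel}, some $\zeta$ is regular for $G\gamma$.

We pass to the general case as in \cite[\S7]{BLM}. If $G=1$, any
eigenvector of $\gamma$ is regular and a scalar $z$ will do, so assume
$G\ne1$. In the notation of Remark \ref{decomposition}, let
$V_1,\dots,V_m$ be one cycle of $\gamma$, with $V_{i+1}=\gamma^iV_1$ for
$i<m$, and let $W$ be its sum. Then $\gamma^m$ stabilises $V_1$ and
normalises $G_1$. By the irreducible case, there are $g_W\in G_1$,
$\zeta_W\in K^\times$ and a $G_1$-regular vector $v_1\in V_1$ such that
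$g_W\gamma^mv_1=\zeta_W^mv_1$. The vector
$$v_W=\sum_{i=0}^{m-1}\zeta_W^{-i}\gamma^iv_1$$
has regular components in $V_1,\dots,V_m$. Since $g_W$ is trivial on
$V_2,\dots,V_m$, it satisfies $g_W\gamma v_W=\zeta_Wv_W$.

Do this for every cycle, and put $g=\prod_Wg_W$ and $v=\sum_Wv_W$. Let $z$
act as $\zeta_W^{-1}$ on each $W$ and as $1$ on $V^G$. Then $z$ is
semisimple and centralises $\genby{G,\gamma}$, the vector $v$ is regular,
and $zg\gamma v=v$. If $\genby{G,\gamma}$ is irreducible, then $z$ is
scalar, so $v$ is an eigenvector of $g\gamma$.
\end{proof}

\begin{remark}
Lemma \ref{cancel} is also a consequence of the polynomial identities and
the regularity criterion of \cite{LM} and \cite[\S3]{BLM}, which are
proved there by invariant theory.
\end{remark}

\section{Parabolic subgroups}\label{parabolic}

Let $\CH\subset S$ be the space of $G$-harmonic polynomials, that is,
those killed by all $G$-invariant differential operators with constant
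coefficients and no constant term. We use two classical facts about finite
reflection groups (see \cite[Chapters 3 and 9, Proposition 12.2]{LT}).
\begin{itemize}
\item[(C)] The algebra $S^G$ is a polynomial ring in homogeneous elements
$P_1,\dots,P_r$. The space $\CH$ is graded, $\CN$-stable and of dimension
$|G|$, and multiplication $S^G\otimes\CH\to S$ is bijective.
\item[(J)] The Jacobian determinant of $P_1,\dots,P_r$ is a non-zero
scalar multiple of $\prod_HL_H^{e_H-1}$. Here $H=\ker L_H$ runs over the
reflecting hyperplanes, and $e_H$ is the order of the pointwise stabiliser
of $H$.
\end{itemize}

Fix a non-zero $v\in V$. Let $G_v$ be the subgroup generated by the
reflections of $G$ which fix $v$, and let $\CH_v$ be its space of harmonic
polynomials. As in \cite{BLM}, we do not assume Steinberg's theorem
\cite{St} that $G_v$ is the full stabiliser of $v$; it will come out of
the proof. Define $\eta_v:\CH\to\CH_v$ by restricting the map
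$$S=S^{G_v}\otimes\CH_v\longrightarrow\CH_v,\qquad
f\otimes h\longmapsto f(v)h.$$
Let $\Gamma$ be a subgroup of $\CN$ stabilising the line $Kv$, and let
$\theta$ be its character on that line. For a graded $\Gamma$-module
$X=\bigoplus_iX_i$, put $X\ogr\theta=\bigoplus_iX_i\otimes\theta^i$.
Tensor products $\CH\otimes M$ and $\CH_v\otimes M$ are graded by their
first factor.

\begin{theorem}\label{comparison}
For every finite dimensional $\genby{G,\Gamma}$-module $M$, the map
$\eta_v\otimes\Id_M$ is an isomorphism of $\Gamma$-modules
$$(\CH\otimes M)^G\ogr\theta\ \longrightarrow\
(\CH_v\otimes M)^{G_v}\ogr\theta.$$
\end{theorem}

We deduce this from a statement which does not involve $M$. Let $A$ be the
quotient of $S$ by the ideal generated by the $G$-invariants vanishing at
$v$. For $u$ in the orbit $Gv$, let $B_u$ be the quotient of $S$ by the
ideal generated by the $G_u$-invariants vanishing at $u$. The second ideal
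contains the first, so there is a natural surjection $\pi_u:A\to B_u$. By
(C), the maps $\CH\to A$ and $\CH_v\to B_v$ are bijective, and they
identify $\eta_v$ with $\pi_v$.

\begin{lemma}\label{fibre}
The map $(\pi_u):A\to\prod_{u\in Gv}B_u$ is an isomorphism, and $G_v$ is
the stabiliser of $v$ in $G$.
\end{lemma}

\begin{proof}
The invariants of a finite group separate its orbits. So the maximal
ideals of the finite dimensional algebra $A$ are the points of $Gv$, while
$B_u$ is local, supported at $u$. Since $A$ is the product of its
localisations, we need only check that the ideals defining $A$ and $B_u$
agree in the local ring of $S$ at $u$.

Let $Q_1,\dots,Q_r$ be basic invariants of $G_u$. Expanding $P_i$ as a
polynomial in the $Q_j$ about the point $u$ gives
$$P_i-P_i(u)=\sum_jc_{ij}\,\bigl(Q_j-Q_j(u)\bigr),\qquad
c_{ij}\in S,\quad c_{ij}(u)=\frac{\partial P_i}{\partial Q_j}(u).$$
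By the chain rule and (J) for $G$ and $G_u$, the determinant of
$(\partial P_i/\partial Q_j)$ is a non-zero multiple of
$\prod_{H\not\ni u}L_H^{e_H-1}$, which does not vanish at $u$. Hence
$(c_{ij})$ is invertible over the local ring, and the two ideals agree
there.

Comparing dimensions now gives $|G|=|Gv|\,|G_v|$, which is the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
By Lemma \ref{fibre}, $A\otimes M=\prod_{u\in Gv}B_u\otimes M$. The group
$G$ permutes the factors transitively, and $G_v$ is the stabiliser of the
factor indexed by $v$. Projection onto that factor is therefore a
bijection $(A\otimes M)^G\to(B_v\otimes M)^{G_v}$.

For $n\in\Gamma$, the element $\theta(n)^{-1}n$ of $\GL(V)$ acts on
$S^iV^*$ as $\theta(n)^in$, which is the action of $n$ on $S\ogr\theta$.
It fixes $v$ and normalises $G$ and $G_v$. Hence it preserves the ideals
defining $A$ and $B_v$, and commutes with $\pi_v$. This proves the
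equivariance.
\end{proof}

\begin{corollary}\label{factors}
Suppose that $\gamma\in\CN$ is semisimple, that $\gamma v=\zeta v$, and
that $M$ is a finite dimensional $\genby{G,\gamma}$-module on which
$\gamma$ acts semisimply. Take a homogeneous basis of
$(\CH\otimes M^*)^G$ consisting of $\gamma$-eigenvectors, with degrees
$m_i$ and eigenvalues $\varepsilon_i$. Define $m_i'$ and $\varepsilon_i'$
in the same way from $(\CH_v\otimes M^*)^{G_v}$. Then the multisets
$\{\varepsilon_i\zeta^{m_i}\}$ and $\{\varepsilon_i'\zeta^{m_i'}\}$ are
equal.
\end{corollary}

\begin{proof}
They are the spectra of $\gamma$ on the two sides of Theorem
\ref{comparison}, applied to $M^*$ and $\Gamma=\genby\gamma$.
\end{proof}

\begin{remark}
If Steinberg's theorem is granted, (J) is not needed: the map in Lemma
\ref{fibre} is surjective by the Chinese remainder theorem, and both sides
have dimension $|G|$. The idea of approaching Springer's theory through
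the coordinate ring of a fibre appears, for free orbits, in \cite{BRSW}.
The Jacobian step is a standard argument, close to Lehrer's proof of
Steinberg's theorem \cite{L}.
\end{remark}

\subsection{The coinvariant algebra as an induced module}

Assume now that $\Gamma$ is finite, and fix $k\in\mathbb Z$. Let $I$ be
the set of $i\ge0$ such that $\theta^{k+i}$ is trivial on $G\cap\Gamma$.
For $i\in I$, we extend $\theta^{k+i}$ to $G\Gamma$ by making it trivial
on $G$. Likewise $\theta$ extends to a character of $G_v\Gamma$ which is
trivial on $G_v$. Write $\CH_i$ for the component of degree $i$ of $\CH$.

\begin{theorem}\label{induced}
There is an isomorphism of $G\Gamma$-modules
$$\bigoplus_{i\in I}\CH_i\otimes\theta^{k+i}\ \cong\
\Ind_{G_v\Gamma}^{G\Gamma}\bigl((\CH_v\ogr\theta)\otimes\theta^k\bigr).$$
\end{theorem}

\begin{proof}
As in \cite{BLM}, we compare multiplicities. Let $X$ be the left side, put
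$Y=(\CH_v\ogr\theta)\otimes\theta^k$, and let $M$ be an irreducible
$G\Gamma$-module. Apply Theorem \ref{comparison} to $M^*$, tensor with
$\theta^k$ and take $\Gamma$-invariants. This gives
$$\bigoplus_{i\ge0}\bigl((\CH_i\otimes M^*)^G\otimes\theta^{k+i}\bigr)^\Gamma
\ \cong\ \Hom_{G_v\Gamma}(M,Y).$$
The group $G\cap\Gamma$ acts on $(\CH_i\otimes M^*)^G\otimes\theta^{k+i}$
through $\theta^{k+i}$, so the terms with $i\notin I$ vanish. The
remaining terms add up to $\Hom_{G\Gamma}(M,X)$. By Frobenius reciprocity,
$M$ has the same multiplicity in $X$ as in $\Ind_{G_v\Gamma}^{G\Gamma}Y$.
\end{proof}

\end{document}
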